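\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{Short proofs of two fibring theorems for irreducible lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

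\begin{document}

\begin{abstract}
Hughes proved that a uniform lattice in the product of a Euclidean space and a tree virtually algebraically fibres exactly when it is reducible, and that in other products irreducible uniform lattices can fibre over the circle. We give short proofs of both theorems. The first comes down to finding a rational fixed vector. For the second we write down an amalgam which is visibly a semidirect product of a group of type $\mathsf F$ with $\ZZ$. It is a lattice in the product of the universal cover of a Salvetti complex with either the hyperbolic or the Euclidean plane.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{uniform lattice} in a locally compact group is a discrete cocompact subgroup. We call it \emph{reducible} if some subgroup of finite index is a direct product of two infinite groups, and \emph{irreducible} otherwise. By work of Margulis \cite{Margulis}, an irreducible lattice in a connected semisimple Lie group of higher rank, with finite centre and without compact factors, has finite abelianisation. In products of more general $\CAT(0)$ spaces irreducible lattices may map onto $\ZZ$, as the groups of Leary and Minasyan do \cite{LM}, and one can ask about the kernels of such maps.

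A \emph{character} of a group is a non-zero homomorphism to $\RR$. A group \emph{algebraically fibres} if it has a character with finitely generated kernel. It \emph{fibres over the circle} if it maps onto $\ZZ$ with kernel of type $\mathsf F$, that is, with a kernel having a finite classifying space. Hughes \cite{Hughes} asked whether fibring forces a uniform lattice in a product to be reducible, and showed that the answer depends on the factors. We reprove his main results, which are Theorem~\ref{A}, Corollary~\ref{B} and the $\PSL_2(\RR)$ case of Theorem~\ref{C}.

\begin{thmx}\label{A}
Let $\calt$ be a locally finite leafless tree other than a line. A uniform lattice $\Gamma<\Isom(\EE^n)\times\Aut(\calt)$ is reducible if and only if it virtually algebraically fibres.
\end{thmx}

\begin{corx}\label{B}
If $n=2$, these conditions hold if and only if $\Gamma$ virtually fibres over the circle.
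\end{corx}

We also recover the formulation of Theorem~\ref{A} in terms of the Bieri--Neumann--Strebel--Renz (BNSR) invariants \cite{BNS,BR}; see Section~\ref{sec.bnsr}.

For a finite flag complex $L$, let $S_L$ be the automorphism group of the universal cover of its Salvetti complex.

\begin{thmx}\label{C}
Let $H$ be $\PSL_2(\RR)$ or $\Isom(\EE^2)$. For a suitable finite tree $L$, the group $H\times S_L$ contains an irreducible uniform lattice which fibres over the circle.
\end{thmx}

The construction gives one such lattice for every finite contractible flag complex which is not a simplex. Other flag complexes give kernels with the finiteness properties of Bestvina--Brady groups (Corollary~\ref{D}). The Euclidean examples appear to be new; in \cite{Hughes} it is left open when such products contain irreducible uniform lattices.

\subsection{Comparison with earlier work}
Hughes proves Theorem~\ref{A} by passing to a reduced graph of groups, excluding ascending HNN extensions, and combining a criterion of Cashen--Levitt \cite{CL} with splitting theorems of Caprace--Monod \cite{CMerr}. We keep his intermediate statement, that characters of an irreducible lattice vanish on vertex stabilisers, but prove it by linear algebra. The rest is a folklore lemma about trees. The linear algebra is that of the modular homomorphism of a generalised Baumslag--Solitar group, for which see Button \cite[Section~3]{Button}; our proof of Corollary~\ref{B} ends with Button's argument for finite monodromy. More general fibring criteria for graphs of groups are given by Merladet Urig\"uen and Minasyan \cite{MM}.

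For Theorem~\ref{C}, Hughes starts from an $S$-arithmetic lattice and modifies it twice, first to preserve an edge labelling of a tree and then to act on the cover of a Salvetti complex. He controls the kernel using Brown's criteria, the BNSR invariants of right-angled Artin groups, Wall's finiteness obstruction and the Farrell--Jones conjecture. We choose $L$ so that the generators corresponding to the tree are leaves at a common vertex. Then no labelling has to be preserved, the lattice is a single amalgam, and the kernel can be read off from the presentation.

Two ingredients of this construction are borrowed. Commensurating HNN extensions by a rotation come from Leary--Minasyan \cite{LM} and, for the hyperbolic plane, Hughes--Valiunas \cite{HV}. Extending an action on a tree to a cover of a Salvetti complex is due to Huang \cite{Huang} and Horbez--Huang \cite{HH}, and was adapted in \cite{HughesGraphs,Hughes}. Symmetric defining graphs are also exploited by Huang--Mj \cite{HM}, who credit that idea to Hughes. We do not need, and do not reprove, the comparison of kernels for general $L$ in \cite[Section~5]{Hughes}.

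\section{Preliminaries}

\subsection{Lattices and irreducibility}
All our spaces are proper and have cocompact isometry groups. A subgroup of $\Isom(X_1)\times\Isom(X_2)$ is then a uniform lattice if and only if it acts properly and cocompactly on $X_1\times X_2$. Such a group is finitely generated, and its finite-index subgroups are again uniform lattices.

In \cite{Hughes} our definition of irreducibility is used interchangeably with a condition on projections, the two being equivalent by \cite[Theorem~4.2]{CM} and \cite{CMerr}. For the products in Theorem~\ref{C} the condition is that both projections are non-discrete and, in the Euclidean case, that no finite-index subgroup preserves a splitting $\EE^1\times\EE^1$. We check both definitions directly for our examples.

\subsection{Groups acting on trees}
Trees are simplicial, have at least one edge, and are regarded as metric spaces. A \emph{subtree} is a non-empty closed connected subset, and \emph{leafless} means that no vertex has valence one. An automorphism either fixes a point or is \emph{hyperbolic}, translating along a unique line called its axis. A finitely generated group with no global fixed point contains a hyperbolic element \cite[I.6.5]{Serre}, and the union of its axes is then its unique minimal invariant subtree \cite[Section~7]{Bass}.

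\begin{lemma}\label{tree}
Let a finitely generated group $G$ act with finitely many orbits of edges on a leafless tree $\calt$ other than a line.
\begin{enumerate}
\item If a finitely generated normal subgroup $N$ acts non-trivially, then it has finitely many orbits of vertices, and no non-trivial automorphism of $\calt$ commutes with the action of $N$.
\item If $G=P\times Q$, then $P$ or $Q$ acts trivially.
\item A character $\varphi$ of $G$ with finitely generated kernel is non-zero on every vertex stabiliser $G_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ preserves no proper subtree. Indeed, $\calt$ lies in a bounded neighbourhood of any invariant subtree, whereas a geodesic leaving a subtree extends to a ray.

(1) The fixed set of $N$ is $G$-invariant and proper, hence empty. So $N$ has a unique minimal subtree, which is $G$-invariant and therefore equals $\calt$. The $N$-translates of the segments $[v,xv]$, with $x$ in a finite generating set of $N$, form an $N$-invariant subtree. They therefore cover $\calt$, which gives the first claim. If an automorphism commutes with $N$, then its fixed set or axis is $N$-invariant and so equals $\calt$. As $\calt$ is not a line, the automorphism is trivial.

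(2) Apply (1) to $N=P$.

(3) By (1) with $N=G$, the image of $G$ in $\Aut(\calt)$ is not abelian. Thus $N=\ker\varphi$ acts non-trivially, and by (1) it has finitely many orbits in $Gv$. This says that $NG_v$ has finite index in $G$, so $\varphi(G_v)\neq0$.
\end{proof}

\section{Lattices in a product of a Euclidean space and a tree}

Let $\calt$ and $\Gamma$ be as in Theorem~\ref{A}, fix a vertex $v$, and let $\rho\colon\Gamma\to\OO(n)$ be the linear part of the action on $\EE^n$. The stabiliser $\Gamma_v$ acts properly and cocompactly on $\EE^n$, so by Bieberbach's theorem it has a finite-index subgroup which acts by translations and is finite-by-$\ZZ^n$. A finite-by-$\ZZ^n$ group is virtually $\ZZ^n$. Hence $\Gamma_v$ has a finite-index subgroup $A\cong\ZZ^n$ acting by translations, and taking translation vectors embeds it as a lattice, $\tau\colon A\hookrightarrow\RR^n$.

Let $g\in\Gamma$ and $a\in A$. Since $\calt$ is locally finite, some power of $a$ fixes $g^{-1}v$. So for some $m\geq1$ we have
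\begin{equation}\label{conj}
ga^mg^{-1}\in A\qquad\text{and}\qquad \tau(ga^mg^{-1})=m\,\rho(g)\tau(a).
\end{equation}
This has two consequences. First, the matrices of $\rho(\Gamma)$ are rational in a basis of $\tau(A)$. Second, if $\rho(\Gamma)$ fixes $\tau(a)$, then every $g$ commutes with a power of $a$. As $\Gamma$ is finitely generated, a non-zero power of $a$ is then central.

\begin{prop}\label{split}
If some character $\varphi$ of $\Gamma$ is non-zero on $\Gamma_v$, then $\Gamma$ is reducible.
\end{prop}

\begin{proof}
There is a non-zero $u\in\RR^n$ with $\varphi(a)=\langle u,\tau(a)\rangle$ for all $a\in A$. Since $\varphi$ is invariant under conjugation, \eqref{conj} gives $\langle u,\rho(g)\tau(a)\rangle=\langle u,\tau(a)\rangle$ for all $g$ and $a$. As $\rho(g)$ is orthogonal, it fixes $u$.

The fixed space of $\rho(\Gamma)$ is defined by rational linear equations, so it is spanned by vectors of $\tau(A)$. One of these, say $\tau(a)$, is not orthogonal to $u$. A power $z$ of $a$ is then central in $\Gamma$ and has $\varphi(z)\neq0$.

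The group $\varphi(\Gamma)$ is free abelian, so there is a homomorphism $\chi\colon\Gamma\to\ZZ$ with $\chi(z)\neq0$. Now $\langle z\rangle\times\ker\chi$ has finite index in $\Gamma$. The factor $\ker\chi$ is infinite, because $z$ fixes $v$ and the orbit $\Gamma v$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If a finite-index subgroup algebraically fibres, then it is reducible by Lemma~\ref{tree}(3) and Proposition~\ref{split}. Hence so is $\Gamma$.

Conversely, suppose that $P\times Q$ has finite index in $\Gamma$, with $P$ and $Q$ infinite. By Lemma~\ref{tree}(2) we may assume $P\leq\Gamma_v$. Then $P\cap A\cong\ZZ^d$ with $d\geq1$, and $\ZZ^d\times Q$ has finite index in $\Gamma$. It maps onto $\ZZ$ with finitely generated kernel $\ZZ^{d-1}\times Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
One direction is immediate from Theorem~\ref{A}. If $\Gamma$ is reducible, then we have just seen that a finite-index subgroup centralises some $a\in A\smallsetminus\{1\}$, and so fixes $\tau(a)$. The stabiliser of a non-zero vector in $\OO(2)$ is finite. After passing to finite index we may therefore assume that $\rho$ is trivial, and then, after shrinking $A$, that $A$ is central. Now $\Gamma/A$ acts on $\calt$ with finite stabilisers and finite quotient, so it has a finitely generated free subgroup $F$ of finite index \cite[II.2.6]{Serre}. The preimage of $F$ is $\ZZ^2\times F$, which fibres with kernel $\ZZ\times F$.
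\end{proof}

\subsection{The BNSR invariants}\label{sec.bnsr}
This subsection is not used elsewhere. A character $\chi$ lies in $\Sigma^1(\Gamma)$ if $\{g:\chi(g)\geq0\}$ spans a connected subgraph of a Cayley graph for a finite generating set. All the BNSR invariants are contained in $\Sigma^1(\Gamma)$.

\begin{prop}
The lattice $\Gamma$ is irreducible if and only if $\Sigma^1(\Gamma')=\varnothing$ for every finite-index subgroup $\Gamma'$.
\end{prop}

\begin{proof}
If $\Gamma$ is reducible, the projection $\ZZ^d\times Q\to\ZZ$ above lies in $\Sigma^1$. Since irreducibility passes to finite-index subgroups, it remains to rule out that $\Gamma$ is irreducible and $\chi\in\Sigma^1(\Gamma)$. In that case $\chi$ vanishes on $\Gamma_v$ by Proposition~\ref{split}, so it is bounded on $\{\gamma:d(v,\gamma v)\leq D\}$ for each $D$. Any $g$ with $\chi(g)>0$ is therefore hyperbolic, say with axis $\ell$ and attracting end $\xi$.

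Let $h\in\Gamma$. For $j\geq 0$, join $g^j$ to $hg^j$ in the Cayley graph by a path on which $\chi\geq j\chi(g)-|\chi(h)|$. The image of this path under $\gamma\mapsto\gamma v$ comes uniformly close to every point of $[g^jv,hg^jv]$. So these geodesics leave every ball as $j\to\infty$, and $h\xi=\xi$. Thus $\Gamma$ fixes $\xi$.

For a vertex $x\in\ell$ it follows that $\Gamma_x\leq\Gamma_{gx}=g\Gamma_xg^{-1}$. These two groups act on $\EE^n$ with equal covolumes and with kernels of equal finite order, so they coincide. Hence $\Gamma_x$ fixes $\ell$ pointwise. For any $h$, the elements $g$ and $hgh^{-1}$ agree on a subray of $\ell$ ending at $\xi$, so they agree on all of $\ell$. Thus $h\ell=\ell$, and $\Gamma$ preserves a proper subtree, a contradiction.
\end{proof}

\section{Lattices in planes and Salvetti complexes}

\subsection{Right-angled Artin groups}
Let $L$ be a finite flag complex. Take a product of circles, one for each vertex of $L$. The \emph{Salvetti complex} $X_L$ is the union of the coordinate tori corresponding to simplices of $L$, and its fundamental group is the right-angled Artin group $A_L$. The universal cover $\widetilde X_L$ is a geodesically complete $\CAT(0)$ cube complex. If $L$ is not a join, then $\widetilde X_L$ has a rank one isometry \cite{BC} and so is not a metric product.

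\subsection{A commensurating HNN extension}
Let $X$ be $\EE^2$ or $\HH^2$, and correspondingly let $H$ be $\Isom(\EE^2)$ or $\PSL_2(\RR)$. We need a torsion-free uniform lattice $\Delta<H$ and a rotation $r\in H$ of infinite order which commensurates it. The matrix
\[R=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}\]
has infinite order, since its trace is not an algebraic integer. For $\EE^2$, take $\Delta=\ZZ^2$ and $r=R$.

For $\HH^2$, identify $H$ with the identity component of $\SO(q,\RR)$, where $q=x^2+y^2-3z^2$. Reduction modulo $3$ shows that $q$ has no non-trivial rational zero, so $\SO(q,\ZZ)$ is a uniform lattice in $\SO(q,\RR)$ \cite{BHC}. It is commensurated by $\SO(q,\QQ)$. Let $\Delta<H$ be a torsion-free finite-index subgroup of it, given by Selberg's lemma, and let $r=R\oplus(1)$.

In both cases put
\[\Lambda=\langle\,\Delta,s\mid s\delta s^{-1}=r\delta r^{-1}\text{ for }\delta\in\Delta\cap r^{-1}\Delta r\,\rangle .\]
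The two associated subgroups have the same covolume, and hence the same finite index $k$ in $\Delta$. So the Bass--Serre tree $\calt$ is $2k$-regular, and $\Lambda$ is transitive on its vertices with stabiliser $\Delta$. Let $\Lambda$ act on $X$ through the homomorphism $\pi\colon\Lambda\to H$ which is the identity on $\Delta$ and sends $s$ to $r$. The diagonal action on $X\times\calt$ is free, proper and cocompact, since the action of $\Delta$ on $X$ is. The quotient $M_0$ consists of the closed surface $S=\Delta\backslash X$ with a cylinder over a closed surface attached along two finite covering maps.

\begin{lemma}\label{faithful}
No non-trivial subgroup of $\Delta$ is normal in $\Lambda$. In particular, $\Lambda$ acts faithfully on $\calt$.
\end{lemma}

\begin{proof}
Let $\delta$ lie in a normal subgroup of $\Lambda$ contained in $\Delta$. Applying $\pi$, we see that every $r^j\delta r^{-j}$ lies in $\Delta$. These elements all move the centre $o$ of $r$ the same distance, so there are finitely many of them. Thus $\delta$ commutes with some $r^j\neq1$ and fixes its unique fixed point $o$. Hence $\delta=1$.
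\end{proof}

\subsection{The amalgam}
Let $K$ be a finite flag complex with two distinct non-adjacent vertices $t$ and $w$. Form $L$ by adding $k$ new vertices, each joined only to $t$. The complement of the $1$-skeleton of $L$ is connected, so $L$ is not a join. Define
\begin{equation}\label{amalgam}
\Gamma=\bigl(\Lambda\times\langle t\rangle\bigr)\ast_{\Delta\times\langle t\rangle}\bigl(\Delta\times A_K\bigr).
\end{equation}

\begin{prop}\label{lattice}
The group $\Gamma$ is an irreducible uniform lattice in $H\times S_L$.
\end{prop}

\begin{proof}
Let $B$ be a wedge of $k$ circles with vertex $b$, and let $C\subset X_K$ be the circle corresponding to $t$. Then $X_L=(B\times C)\cup(\{b\}\times X_K)$. Any covering map $\calt\to B$ therefore induces a covering of $X_L$ by
\[Y=(\calt\times C)\cup(\calt^{(0)}\times X_K)\subset\calt\times X_K .\]
Every automorphism of $\calt$ acts on $Y$ through the first coordinate. So $\Lambda$ acts freely, properly and cocompactly on $X\times Y$, with quotient
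\[M=(M_0\times C)\cup_{S\times C}(S\times X_K).\]
By van Kampen's theorem, $\pi_1M=\Gamma$. The universal cover of $M$ is $X\times\widetilde X_L$. Its deck transformations are the lifts of the elements of $\Lambda$, so they lie in $H\times S_L$. Thus $\Gamma$ is a uniform lattice.

Let $N$ be the kernel of the action of $\Gamma$ on the Bass--Serre tree of \eqref{amalgam}, so that $N\leq\Delta\times\langle t\rangle$. The image of $N$ in $A_K$ is a normal subgroup contained in $\langle t\rangle$. It is trivial, because $t$ and $w$ freely generate a free group. So $N\leq\Delta$, and $N=1$ by Lemma~\ref{faithful}. All vertices of this tree have infinite valence, so Lemma~\ref{tree}(2) shows that no finite-index subgroup of $\Gamma$ is a non-trivial direct product.

Finally we check the projections. The projection to $H$ contains $r$, so it is non-discrete, and for $X=\EE^2$ no non-zero power of $r$ preserves a splitting $\EE^1\times\EE^1$. The infinite group $\Delta$ fixes a vertex of $\widetilde X_L$ and acts faithfully on $\widetilde X_L$, since it acts faithfully on $Y$. So the projection to $S_L$ is non-discrete too.
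\end{proof}

\section{Fibring over the circle}

Let $\phi\colon A_K\to\ZZ$ send every standard generator to $1$. Its kernel is the Bestvina--Brady group $\BB_K$, and $A_K=\BB_K\rtimes\langle t\rangle$. Let $\psi\colon\Gamma\to\ZZ$ be zero on $\Lambda$ and equal to $\phi$ on $A_K$.

\begin{lemma}\label{kernel}
We have $\ker\psi\cong\Lambda\ast_\Delta(\Delta\times\BB_K)$.
\end{lemma}

\begin{proof}
Call this amalgam $G$. Let $t$ act on $G$, trivially on $\Lambda$ and by conjugation on $\BB_K$. Both $G\rtimes\langle t\rangle$ and $\Gamma$ are obtained from $\Lambda\ast A_K$ by imposing the relations $[\Lambda,t]=1$ and $[\Delta,\BB_K]=1$. So they are equal, and $\psi$ is the projection to $\langle t\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $K$ be the path with consecutive vertices $t,u,w$. Then $L$ is a tree, and $\Gamma$ is an irreducible uniform lattice by Proposition~\ref{lattice}. We have $A_K=\langle u\rangle\times F(t,w)$ and $\phi(u)=1$, so $\BB_K\cong A_K/\langle u\rangle\cong F_2$. By Lemma~\ref{kernel},
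\[\ker\psi\cong\Lambda\ast_\Delta(\Delta\times F_2).\]
This is the fundamental group of $M_0\cup_S\bigl(S\times(S^1\vee S^1)\bigr)$, a finite complex whose universal cover is the product of $X$ with a tree. Hence $\ker\psi$ is of type $\mathsf F$.
\end{proof}

\begin{remark}
For $X=\EE^2$ we have $k=5$. The lattice is generated by $a,b,s,t,u,w$, where $a$ and $b$ commute with each other and with $t,u,w$, and the remaining relations are
\[sa^2b^{-1}s^{-1}=a^2b,\qquad sab^2s^{-1}=a^{-1}b^2,\qquad [s,t]=[t,u]=[u,w]=1.\]
The fibration sends $t,u,w$ to $1$ and $a,b,s$ to $0$.
\end{remark}

Varying $K$ gives a family of examples.

\begin{corx}\label{D}
Let $K$ be a finite flag complex which is not a simplex, and let $\Gamma<H\times S_L$ and $\psi$ be as above. For $m\geq1$, the group $\ker\psi$ is of type $\mathsf F_m$ if and only if $K$ is $(m-1)$-connected, and of type $\mathsf{FP}_m$ if and only if $K$ is $(m-1)$-acyclic. It is of type $\mathsf F$ if and only if $K$ is contractible.
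\end{corx}

\begin{proof}
The same statements hold for $\BB_K$ by Bestvina and Brady \cite{BB}. As $\Lambda$ and $\Delta$ are of type $\mathsf F$, each of these properties passes from $\BB_K$ to the amalgam of Lemma~\ref{kernel}. Conversely, killing $\Lambda$ retracts the amalgam onto $\BB_K$, and $\mathsf F_m$ and $\mathsf{FP}_m$ pass to retracts \cite{Alonso}. In particular, if $\ker\psi$ is of type $\mathsf F$, then $K$ is $m$-connected for every $m$ and so contractible.
\end{proof}

\end{document}
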